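# Evaluation Undoes the Shallow Embedding of Type Theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** A type theory can be embedded shallowly in a proof assistant by reading contexts as iterated Σ-types and terms as functions. Kaposi, Kovács and Kraus modelled this embedding as a translation into closed terms and proved it injective. Their proof carries explicit isomorphisms of contexts through an induction on the syntax, with a separate calculation for each of 27 operators. We give a shorter proof of the full theorem for the same object theory. It rests on one fact: an embedded expression, applied to the tuple of its own variables, returns that expression. For every type and term former except application, the induction step is then the defining equation of the embedding. The other nine equations take one line each, and the induction never writes down an inverse substitution.

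## 1 Introduction

Martin-Löf type theory is expressive enough to describe its own syntax, but working with such a description in a proof assistant is laborious, since every use of a conversion rule must be recorded. A *shallow embedding* avoids this by letting the host's definitional equality stand in for that of the object theory. This is legitimate only if the host identifies nothing that the object theory keeps apart.

Kaposi, Kovács and Kraus [10] made the requirement precise. They represent the embedding by the interpretation $[\![-]\!]$ of the syntax in its *termification*, a model in which everything is a closed term. Their main theorem says that $[\![-]\!]$ is injective on types, terms and substitutions, and injective up to isomorphism on contexts. We reprove this theorem.

### 1.1 Technical Challenges of the Injectivity Proof

The proof in [10] equips each context $\Gamma$ with substitutions to and from the one-variable context of type $[\![\Gamma]\!]$, and computes both composites. It then visits the 27 operators that do not form contexts. For each, it unfolds the translation and moves these substitutions across the operator. Under a binder, the substitution for the extended context must first be rearranged into a lifted one. The calculations fill an appendix.

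### 1.2 Evaluating at the Variables

Consider the term $f\,b$ in the context $b:\mathsf{Bool},\ f:\mathsf{Bool}\Rightarrow\mathsf{Bool}$. Its embedding is the closed function

$$\lambda x.\ (\mathsf{snd}\,x)\,(\mathsf{snd}\,(\mathsf{fst}\,x)).$$

Applying this function to $\langle\langle\mathsf{tt},b\rangle,f\rangle$ gives back $f\,b$. If evaluation at the tuple of variables always recovers the term, the embedding is injective on terms.

This statement is well suited to induction. The embedding passes its argument $x$ unchanged to subterms, except that it appends the new variable under a binder. The tuple of variables of an extended context is formed in exactly the same way. So the induction hypotheses apply as they stand.

### 1.3 Contributions

*We prove the injectivity theorem of [10] without treating the type formers one at a time and without computing inverse substitutions.*

1. We describe the termification by its values at arbitrary arguments (Section 3). Eighteen of its operators are instances of one formula.
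2. We prove the theorem by evaluating at the tuple of variables (Section 4). Those eighteen operators need no further calculation.

No result of [10] is assumed. The only result we import is the induction principle of the syntax.

### 1.4 Related Work

The theorem, the termification and the plan of proving injectivity by induction come from [10], which has the only direct proof known to us. Section 5.1 compares the two arguments.

Kaposi and Xie [11] termify models of a single substitution calculus with $\Pi$, $\Sigma$, $\top$ and universes. They show that passing from a category with families (CwF) to that calculus and back gives a contextually isomorphic CwF. The representation of contexts by closed types is called democracy by Clairambault and Dybjer [6]. Such comparisons suggest a route to injectivity through bi-initiality of the syntax [5, 13] or gluing [8]. That route needs a general theorem covering the object theory, together with a check that the comparison preserves its structure. We use neither.

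Our ingredients are familiar. Pointwise definitions are those of the standard model [1], and of the contextualisation of Bocquet, Kaposi and Sattler [4]. Evaluation in an environment that sends each variable to itself comes from normalisation by evaluation [3, 2]. The uniqueness of representing objects is elementary category theory [12, Chapter III]. Our contribution is to combine them so that most cases of the induction disappear.

## 2 The Theories in Use

### 2.1 The Metatheory

As in [10], we work in extensional type theory with uniqueness of identity proofs. Set theory would also do.

### 2.2 The Object Theory

The object theory is that of [10]. We write $\mathsf{El}$ for decoding and $\langle u,v\rangle$ for the pairs of a Σ-type. A *model* has sorts $\mathsf{Con}\,i$, $\mathsf{Ty}\,j\,\Gamma$, $\mathsf{Sub}\,\Gamma\,\Delta$ and $\mathsf{Tm}\,\Gamma\,A$, where $i,j\in\mathbb N$ are levels. It is a CwF [7]:

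- Contexts and substitutions form a category, with operations $\mathsf{id}$ and $\circ$. It has a terminal object $\bullet:\mathsf{Con}\,0$, with maps $\epsilon:\mathsf{Sub}\,\Gamma\,\bullet$.
- Substitutions act on types and terms $a$, with $a[\mathsf{id}]=a$ and $a[\sigma\circ\delta]=a[\sigma][\delta]$.
- For $\Gamma:\mathsf{Con}\,i$ and $A:\mathsf{Ty}\,j\,\Gamma$ there are $\Gamma\triangleright A:\mathsf{Con}\,(i\sqcup j)$, $\mathsf p:\mathsf{Sub}\,(\Gamma\triangleright A)\,\Gamma$ and $\mathsf q:\mathsf{Tm}\,(\Gamma\triangleright A)\,(A[\mathsf p])$. Any $\sigma:\mathsf{Sub}\,\Theta\,\Gamma$ and $t:\mathsf{Tm}\,\Theta\,(A[\sigma])$ give $(\sigma,t):\mathsf{Sub}\,\Theta\,(\Gamma\triangleright A)$, and
$$\mathsf p\circ(\sigma,t)=\sigma,\quad \mathsf q[\sigma,t]=t,\quad(\mathsf p,\mathsf q)=\mathsf{id},\quad(\sigma,t)\circ\nu=(\sigma\circ\nu,t[\nu]).$$

It also has the following formers, where $A:\mathsf{Ty}\,i\,\Gamma$ and $B:\mathsf{Ty}\,j\,(\Gamma\triangleright A)$.

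- $\Pi\,A\,B:\mathsf{Ty}\,(i\sqcup j)\,\Gamma$, with $\mathsf{lam}:\mathsf{Tm}\,(\Gamma\triangleright A)\,B\to\mathsf{Tm}\,\Gamma\,(\Pi\,A\,B)$ and its inverse $\mathsf{app}$.
- $\Sigma\,A\,B:\mathsf{Ty}\,(i\sqcup j)\,\Gamma$, with terms $\langle u,v\rangle$ for $u:\mathsf{Tm}\,\Gamma\,A$ and $v:\mathsf{Tm}\,\Gamma\,(B[\mathsf{id},u])$. The projections $\mathsf{fst}$ and $\mathsf{snd}$ together are inverse to pairing.
- $\top:\mathsf{Ty}\,0\,\Gamma$, whose only term is $\mathsf{tt}$.
- $\mathsf U\,i:\mathsf{Ty}\,(i+1)\,\Gamma$, with $\mathsf{El}:\mathsf{Tm}\,\Gamma\,(\mathsf U\,i)\to\mathsf{Ty}\,i\,\Gamma$ and its inverse $\mathsf c$.
- $\mathsf{Bool}:\mathsf{Ty}\,0\,\Gamma$, with terms $\mathsf{true}$ and $\mathsf{false}$. For a type $C$ in $\Gamma\triangleright\mathsf{Bool}$ and terms $u,v,t$ of types $C[\mathsf{id},\mathsf{true}]$, $C[\mathsf{id},\mathsf{false}]$, $\mathsf{Bool}$, there is $\mathsf{if}\,C\,u\,v\,t$ of type $C[\mathsf{id},t]$. It equals $u$ at $\mathsf{true}$ and $v$ at $\mathsf{false}$.
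- $\mathsf{Id}\,A\,u\,v:\mathsf{Ty}\,i\,\Gamma$ for terms $u,v$ of $A$, with $\mathsf{refl}\,u$ of type $\mathsf{Id}\,A\,u\,u$. For a type $C$ in $\Gamma\triangleright A\triangleright\mathsf{Id}\,(A[\mathsf p])\,(u[\mathsf p])\,\mathsf q$ and terms $w,e$ of types $C[\mathsf{id},u,\mathsf{refl}\,u]$, $\mathsf{Id}\,A\,u\,v$, there is $\mathsf J\,C\,w\,e$ of type $C[\mathsf{id},v,e]$. It equals $w$ at $\mathsf{refl}\,u$.

We call the eighteen operators in this list other than $\mathsf{app}$ *regular*. A regular operator $o$ returns a type or term in $\Gamma$. Its arguments $a_1,\dots,a_m$, including the implicit ones, are types or terms, and $a_k$ lives in an extension of $\Gamma$ by $n_k\in\{0,1,2\}$ types. Writing $\nu^\uparrow:=(\nu\circ\mathsf p,\mathsf q)$, the remaining equations of the theory are

$$o(a_1,\dots,a_m)[\nu]=o(a_1[\nu^{\uparrow n_1}],\dots,a_m[\nu^{\uparrow n_m}]).\tag{1}$$

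The instances for $\mathsf{fst}$, $\mathsf{snd}$ and $\mathsf c$ need not be postulated, because the inverse of a natural bijection is natural. For the same reason, $\mathsf{app}\,(t[\nu])=(\mathsf{app}\,t)[\nu^\uparrow]$. Ordinary application $t\mathbin{\$}u:=(\mathsf{app}\,t)[\mathsf{id},u]$ therefore satisfies

$$t[\nu]\mathbin{\$}u=(\mathsf{app}\,t)[\nu,u].\tag{2}$$

In particular, $\mathbin{\$}$ commutes with substitution, and $t[\mathsf p]\mathbin{\$}\mathsf q=\mathsf{app}\,t$. We abbreviate $\Pi\,A\,(B[\mathsf p])$ to $A\Rightarrow B$.

The *syntax* $\mathsf{Syn}$ is the initial model, where morphisms preserve all operators strictly. It exists and supports induction, meaning that every displayed model over it has a section [9]. Thus we may choose a motive for each sort and a method for each operator, provided the methods respect the equations.

## 3 The Termified Model

Fix a model $\mathcal M$. The sorts of its termification $\mathcal T^{\mathcal M}$ are

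$$\begin{aligned}
\mathsf{Con}_{\mathcal T}\,i&:=\mathsf{Tm}\,\bullet\,(\mathsf U\,i), &
\mathsf{Sub}_{\mathcal T}\,X\,Y&:=\mathsf{Tm}\,\bullet\,(\mathsf{El}\,X\Rightarrow\mathsf{El}\,Y),\\
\mathsf{Ty}_{\mathcal T}\,j\,X&:=\mathsf{Tm}\,\bullet\,(\mathsf{El}\,X\Rightarrow\mathsf U\,j), &
\mathsf{Tm}_{\mathcal T}\,X\,A&:=\mathsf{Tm}\,\bullet\,(\Pi\,(\mathsf{El}\,X)\,(\mathsf{El}\,(\mathsf{app}\,A))).
\end{aligned}$$

Its contexts are formed by $\bullet_{\mathcal T}:=\mathsf c\,\top$ and $X\triangleright_{\mathcal T}A:=\mathsf c\,(\Sigma\,(\mathsf{El}\,X)\,(\mathsf{El}\,(\mathsf{app}\,A)))$. Its types, terms and substitutions are closed functions, so we describe them by their values.

**Definition 1.** *A* point *of $X:\mathsf{Con}_{\mathcal T}\,i$ in a context $\Theta$ of $\mathcal M$ is an element $x$ of $\mathsf{Pt}\,\Theta\,X:=\mathsf{Tm}\,\Theta\,((\mathsf{El}\,X)[\epsilon])$. For $A:\mathsf{Ty}_{\mathcal T}\,j\,X$, $t:\mathsf{Tm}_{\mathcal T}\,X\,A$ and $\sigma:\mathsf{Sub}_{\mathcal T}\,X\,Y$, the* values *at $x$ are*

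$$\begin{aligned}
A\cdot x&:=\mathsf{El}\,((\mathsf{app}\,A)[\epsilon,x])&&:\mathsf{Ty}\,j\,\Theta,\\
t\cdot x&:=(\mathsf{app}\,t)[\epsilon,x]&&:\mathsf{Tm}\,\Theta\,(A\cdot x),\\
\sigma\cdot x&:=(\mathsf{app}\,\sigma)[\epsilon,x]&&:\mathsf{Pt}\,\Theta\,Y.
\end{aligned}$$

Let $f$ be of any of these three sorts. The rules of $\mathcal M$ give three facts directly.

- **(E1)** $(f\cdot x)[\nu]=f\cdot(x[\nu])$, since $(\epsilon,x)\circ\nu=(\epsilon,x[\nu])$.
- **(E2)** The variable $\mathsf q$ is a point of $X$ in $\bullet\triangleright\mathsf{El}\,X$, and $(\epsilon,\mathsf q)=\mathsf{id}$. Hence $f\mapsto f\cdot\mathsf q$ is a bijection with inverse $\mathsf{lam}$, or $\mathsf{lam}\circ\mathsf c$ for types.
- **(E3)** The only point of $\bullet_{\mathcal T}$ in $\Theta$ is $\mathsf{tt}$. Each point of $X\triangleright_{\mathcal T}A$ in $\Theta$ is uniquely a pair $\langle x,t\rangle$ with $x:\mathsf{Pt}\,\Theta\,X$ and $t:\mathsf{Tm}\,\Theta\,(A\cdot x)$. This is what the rules for $\top$ and $\Sigma$ say.

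In particular, a point $x$ of $X$ in $\Theta$ extends to a point

$$x^+:=\langle x[\mathsf p],\mathsf q\rangle\quad\text{of }X\triangleright_{\mathcal T}A\text{ in }\Theta\triangleright(A\cdot x).$$

We write $x^{+n}$ for $n$ successive extensions. By (E2), the remaining operators of $\mathcal T^{\mathcal M}$ are defined by requiring the equations of Figure 1 at $x=\mathsf q$.

$$\begin{aligned}
\mathsf{id}_{\mathcal T}\cdot x&=x & (\sigma,_{\mathcal T}t)\cdot x&=\langle\sigma\cdot x,\ t\cdot x\rangle\\
(\sigma\circ_{\mathcal T}\delta)\cdot x&=\sigma\cdot(\delta\cdot x) & \mathsf p_{\mathcal T}\cdot x&=\mathsf{fst}\,x\\
(a[\sigma]_{\mathcal T})\cdot x&=a\cdot(\sigma\cdot x) & \mathsf q_{\mathcal T}\cdot x&=\mathsf{snd}\,x\\
\epsilon_{\mathcal T}\cdot x&=\mathsf{tt} & (\mathsf{app}_{\mathcal T}\,t)\cdot x&=(t\cdot\mathsf{fst}\,x)\mathbin{\$}\mathsf{snd}\,x
\end{aligned}$$

$$o_{\mathcal T}(a_1,\dots,a_m)\cdot x=o(a_1\cdot x^{+n_1},\dots,a_m\cdot x^{+n_m})\qquad(o\text{ regular})$$

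**Fig. 1.** The termification, described by its values. Here $a$ is a type or a term.

*Remark.* These are the same operators as in [10, Figure 2]. With de Bruijn indices $\mathsf v^n$, we have $\mathsf q^+=\langle\mathsf v^1,\mathsf v^0\rangle$ and $\mathsf q^{++}=\langle\langle\mathsf v^2,\mathsf v^1\rangle,\mathsf v^0\rangle$. We also have $f\cdot\mathsf q=\mathsf{app}\,f$ and, by (2), $f\cdot y=f[\epsilon]\mathbin{\$}y$, with an outer $\mathsf{El}$ for types. Inserting these gives the entries of that figure. For example,

$$\begin{aligned}
\Pi_{\mathcal T}\,A\,B&=\mathsf{lam}\,(\mathsf c\,(\Pi\,(\mathsf{El}\,(\mathsf{app}\,A))\,(\mathsf{El}\,((\mathsf{app}\,B)[\epsilon,\langle\mathsf v^1,\mathsf v^0\rangle])))),\\
\mathsf J_{\mathcal T}\,C\,w\,e&=\mathsf{lam}\,(\mathsf J\,(\mathsf{El}\,(C[\epsilon]\mathbin{\$}\langle\langle\mathsf v^2,\mathsf v^1\rangle,\mathsf v^0\rangle))\,(\mathsf{app}\,w)\,(\mathsf{app}\,e)),\\
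\mathsf{El}_{\mathcal T}\,a&=\mathsf{lam}\,(\mathsf c\,(\mathsf{El}\,(\mathsf{app}\,a)))=a.
\end{aligned}$$

**Lemma 1.** *The equations of Figure 1 hold at every point $x$.*

*Proof.* Write one of them as $f\cdot x=R(x)$. We have $x^+[\nu^\uparrow]=\langle x[\nu][\mathsf p],\mathsf q\rangle=(x[\nu])^+$. Together with (E1), (1) and (2), this gives $R(x)[\nu]=R(x[\nu])$. Hence

$$f\cdot x=(f\cdot\mathsf q)[\epsilon,x]=R(\mathsf q)[\epsilon,x]=R(x).\qquad\square$$

The injectivity theorem presupposes that $\mathcal T^{\mathcal M}$ is a model, for which [10] refers to a formalisation. To be self-contained we check this too, although it is no part of the injectivity argument.

**Proposition 1.** *Figure 1 is well typed and defines a model.*

*Proof.* We take the operators in the order of Section 2.2, apply Lemma 1 to each once it is defined, and omit the subscript $\mathcal T$. The CwF operators are well typed by (E3). Their equations in Figure 1 give

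$$\sigma^\uparrow\cdot x^+=(\sigma\cdot x)^+,\qquad(a[\mathsf p])\cdot x^+=(a\cdot x)[\mathsf p],\qquad\mathsf q\cdot x^+=\mathsf q,$$

$$(B[\mathsf{id},u])\cdot x=(B\cdot x^+)[\mathsf{id},u\cdot x],\qquad(C[\mathsf{id},v,e])\cdot x=(C\cdot x^{++})[\mathsf{id},v\cdot x,e\cdot x].$$

So evaluation carries the types in the signature of each regular operator to the corresponding types in $\mathcal M$, and its defining equation is well typed. The right side for $\mathsf{app}$ has type $(B\cdot(\mathsf{fst}\,x)^+)[\mathsf{id},\mathsf{snd}\,x]=B\cdot x$, as required.

By (E2), each law can be checked on values. For the category and functor laws, and for $(\sigma,t)\circ\nu$, the two values are identical. The other CwF laws become the rules of $\top$ and $\Sigma$. Both sides of (1) have the value $o(\dots,a_k\cdot(\nu\cdot x)^{+n_k},\dots)$. Each $\beta$- or $\eta$-rule other than those of $\Pi$ becomes the same rule in $\mathcal M$. Finally,

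$$\begin{aligned}
(\mathsf{app}\,(\mathsf{lam}\,t))\cdot x&=\mathsf{lam}\,(t\cdot(\mathsf{fst}\,x)^+)\mathbin{\$}\mathsf{snd}\,x=t\cdot\langle\mathsf{fst}\,x,\mathsf{snd}\,x\rangle=t\cdot x,\\
(\mathsf{lam}\,(\mathsf{app}\,t))\cdot x&=\mathsf{lam}\,((t\cdot x)[\mathsf p]\mathbin{\$}\mathsf q)=t\cdot x.\qquad\square
\end{aligned}$$

## 4 The Injectivity Theorem

Now let $\mathcal M=\mathsf{Syn}$, and let $[\![-]\!]:\mathsf{Syn}\to\mathcal T^{\mathsf{Syn}}$ be the morphism given by initiality.

**Definition 2.** *We write $\Gamma\simeq\Delta$ for the type of pairs of mutually inverse substitutions between $\Gamma$ and $\Delta$. A point $\gamma:\mathsf{Pt}\,\Gamma\,X$ is* universal *if, for every $\Theta$, the map $\sigma\mapsto\gamma[\sigma]$ is a bijection $\mathsf{Sub}\,\Theta\,\Gamma\to\mathsf{Pt}\,\Theta\,X$.*

**Theorem 1** (Kaposi, Kovács and Kraus [10, Theorem 2])**.**

- *(T1) For contexts $\Gamma,\Delta$, the equation $[\![\Gamma]\!]=[\![\Delta]\!]$ implies $\Gamma\simeq\Delta$.*
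- *(T2) For $A,B:\mathsf{Ty}\,i\,\Gamma$, the equation $[\![A]\!]=[\![B]\!]$ implies $A=B$.*
- *(T3) For $\sigma,\tau:\mathsf{Sub}\,\Gamma\,\Delta$, the equation $[\![\sigma]\!]=[\![\tau]\!]$ implies $\sigma=\tau$.*
- *(T4) For $s,t:\mathsf{Tm}\,\Gamma\,A$, the equation $[\![s]\!]=[\![t]\!]$ implies $s=t$.*

*Proof.* By induction on the syntax we obtain:

- (P1) for each context $\Gamma$, a universal point $\gamma_\Gamma:\mathsf{Pt}\,\Gamma\,[\![\Gamma]\!]$;
- (P2) for $A:\mathsf{Ty}\,i\,\Gamma$, the equation $[\![A]\!]\cdot\gamma_\Gamma=A$;
- (P3) for $\sigma:\mathsf{Sub}\,\Gamma\,\Delta$, the equation $[\![\sigma]\!]\cdot\gamma_\Gamma=\gamma_\Delta[\sigma]$;
- (P4) for $t:\mathsf{Tm}\,\Gamma\,A$, the equation $[\![t]\!]\cdot\gamma_\Gamma=t$.

These imply the theorem. (T2) and (T4) are immediate, and (T3) follows from (P3) because $\gamma_\Delta$ is universal. For (T1), universality gives $F$ and $G$ with $\gamma_\Delta[F]=\gamma_\Gamma$ and $\gamma_\Gamma[G]=\gamma_\Delta$. Then $\gamma_\Gamma[G\circ F]=\gamma_\Gamma[\mathsf{id}]$, so $G\circ F=\mathsf{id}$. Symmetrically, $F\circ G=\mathsf{id}$.

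The motive (P4) is well typed by (P2). The theory has no equations between contexts, and (P2)–(P4) are propositions, so the methods automatically respect all equations. It remains to give the methods.

*Contexts.* Put $\gamma_\bullet:=\mathsf{tt}$. It is universal because $\mathsf{Sub}\,\Theta\,\bullet$ and $\mathsf{Pt}\,\Theta\,[\![\bullet]\!]$ are singletons.

Put $\gamma_{\Gamma\triangleright A}:=\gamma_\Gamma^+$, which lives in $\Gamma\triangleright A$ by (P2). Since $\gamma_\Gamma^+[\sigma,t]=\langle\gamma_\Gamma[\sigma],t\rangle$, the map required to be a bijection is the composite

$$\begin{aligned}
\mathsf{Sub}\,\Theta\,(\Gamma\triangleright A)&\cong(\sigma:\mathsf{Sub}\,\Theta\,\Gamma)\times\mathsf{Tm}\,\Theta\,(A[\sigma])\\
&\cong(x:\mathsf{Pt}\,\Theta\,[\![\Gamma]\!])\times\mathsf{Tm}\,\Theta\,([\![A]\!]\cdot x)\ \cong\ \mathsf{Pt}\,\Theta\,[\![\Gamma\triangleright A]\!].
\end{aligned}$$

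The first step is the CwF rule for $\triangleright$, and the last is (E3). The middle step is universality of $\gamma_\Gamma$, together with $A[\sigma]=[\![A]\!]\cdot(\gamma_\Gamma[\sigma])$, which holds by (P2) and (E1).

*Regular operators.* The argument $a_k$ lives in an extension of $\Gamma$ by $n_k$ types, whose chosen point is by definition $\gamma_\Gamma^{+n_k}$. Lemma 1 and the induction hypotheses therefore give

$$[\![o(a_1,\dots,a_m)]\!]\cdot\gamma_\Gamma=o\big([\![a_1]\!]\cdot\gamma_\Gamma^{+n_1},\dots,[\![a_m]\!]\cdot\gamma_\Gamma^{+n_m}\big)=o(a_1,\dots,a_m).$$

*The other operators.* Each line below uses the corresponding equation of Figure 1, the induction hypotheses and (E1). The last also uses (2). In the second line $\delta:\mathsf{Sub}\,\Gamma\,\Theta$ and $\sigma:\mathsf{Sub}\,\Theta\,\Delta$. Elsewhere $\sigma:\mathsf{Sub}\,\Gamma\,\Delta$.

$$\begin{aligned}
[\![\mathsf{id}]\!]\cdot\gamma_\Gamma&=\gamma_\Gamma=\gamma_\Gamma[\mathsf{id}]\\
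[\![\sigma\circ\delta]\!]\cdot\gamma_\Gamma&=[\![\sigma]\!]\cdot(\gamma_\Theta[\delta])=([\![\sigma]\!]\cdot\gamma_\Theta)[\delta]=\gamma_\Delta[\sigma\circ\delta]\\
[\![a[\sigma]]\!]\cdot\gamma_\Gamma&=[\![a]\!]\cdot(\gamma_\Delta[\sigma])=([\![a]\!]\cdot\gamma_\Delta)[\sigma]=a[\sigma]\\
[\![\epsilon]\!]\cdot\gamma_\Gamma&=\mathsf{tt}=\gamma_\bullet[\epsilon]\\
[\![(\sigma,t)]\!]\cdot\gamma_\Gamma&=\langle\gamma_\Delta[\sigma],t\rangle=\gamma_\Delta^+[\sigma,t]\\
[\![\mathsf p]\!]\cdot\gamma_\Gamma^+&=\mathsf{fst}\,\gamma_\Gamma^+=\gamma_\Gamma[\mathsf p]\\
[\![\mathsf q]\!]\cdot\gamma_\Gamma^+&=\mathsf{snd}\,\gamma_\Gamma^+=\mathsf q\\
[\![\mathsf{app}\,t]\!]\cdot\gamma_\Gamma^+&=([\![t]\!]\cdot(\gamma_\Gamma[\mathsf p]))\mathbin{\$}\mathsf q=t[\mathsf p]\mathbin{\$}\mathsf q=\mathsf{app}\,t
\end{aligned}$$

The third line covers both types and terms, so all $2+18+9=29$ operators have been treated. □

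## 5 Discussion

### 5.1 Comparison with the Original Proof

The point $\gamma_\Gamma$ is implicit in [10]: their substitution $\Gamma_1:\mathsf{Sub}\,\Gamma\,(\bullet\triangleright\mathsf{El}\,[\![\Gamma]\!])$ is $(\epsilon,\gamma_\Gamma)$. Our (P2) and (P4) are their invariants in this notation. The savings come from two changes.

First, the equation for a regular operator holds at every point, for a reason independent of both the operator and the induction. Lemma 1 proves this once. It replaces eighteen calculations, including all those for $\Sigma$-types, universes, Booleans and identity types.

Second, universality replaces the inverse substitution $\Gamma_2$ and its two laws. It is preserved by context extension simply because substitutions and points both decompose into pairs. The invariant for substitutions then needs no conjugation by isomorphisms, which reduces the CwF cases to single lines.

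### 5.2 Other Object Theories

The proof uses nothing about $\mathsf{Bool}$ and $\mathsf{Id}$ except that their operators are regular. Suppose we add further operators satisfying (1), with any number of bound variables, and further equations between types or terms. Whenever the last formula of Figure 1 makes the termification a model of the extended theory, Section 4 applies unchanged.

## 6 Conclusions

The shallow embedding is injective because evaluation at the variables recovers what was embedded. Proving this takes one lemma about substitution, one bijection for context extension and nine displayed lines, and the proof does not grow with the number of regular formers.

The argument has not been machine-checked. Like the original theorem, it concerns the termified syntax. That this model reflects the conversion checker of a particular proof assistant remains a modelling assumption.
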